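\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vb}{v_{\mathrm b}}
\newcommand{\vs}{v_{\mathrm s}}
\newcommand{\Db}{\Delta_{\mathrm b}}
\newcommand{\Ds}{\Delta_{\mathrm s}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\headline}[2]{\medskip\noindent\textbf{#1} #2\par\medskip}

\title{Interdependent Bilateral Trade:\\ The Exact Approximation Ratio at Every Level of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobzinski, Eden, Goldner, Shaulker and Tsilivis classify instances of bilateral trade with interdependent values by a point $(\alpha,\beta)\in[0,1]^2$, which records how much of the seller's and the buyer's value comes from their own signal. Their bounds on the achievable approximation to welfare leave gaps on two edges of this square, and leave open whether the ratio is finite in its interior.

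We determine the worst-case ratio exactly at every point. It is infinite throughout the interior. For $0<\beta<1$ it equals $1+\frac1{1-\beta}$ when the seller is uninformed. When the seller is fully informed it equals an explicit function $\Gamma(\beta)$ between $1.073/\beta$ and $1.126/\beta$, even if valuations are not separable. We also obtain the exact ratio in the interior under single crossing, and close the gap between $k$ and $k^2$ for polynomial valuations of degree $k$.
\end{abstract}

\section{Introduction}

We study how much welfare is lost when a seller and a buyer trade a single item, and each of them holds information that matters to the other. A mechanism must be incentive compatible, individually rational and budget balanced. We compare its expected welfare with that of always giving the item to the player who values it more.

For independent private values this question has been answered. Myerson and Satterthwaite \cite{MS83} showed that some loss is unavoidable. Liu, Qin and Wang \cite{LQW26} recently proved that the best mechanism always obtains a $0.88825\ldots$ fraction of the optimal welfare, and that this is tight. For gains from trade the tight fraction is $1/2$ \cite{LQRW26}, also in multidimensional markets \cite{BCWWX26}. Weaker welfare guarantees are known for simple mechanisms, such as an offer by the buyer subject to a reserve \cite{DS26,Bel26}.

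With interdependent values, a player's willingness to trade is bad news for the other player, and the market can collapse \cite{Ake70}. The economics literature describes which allocations can be implemented in such settings \cite{Sam84,Gre91,FKM03}. Durvasula and Roughgarden \cite{DR26} bound the equilibrium gains from trade of offering mechanisms under distributional assumptions. The work closest to ours is by Dobzinski, Eden, Goldner, Shaulker and Tsilivis \cite{DEGST25}, who asked how the approximation ratio for welfare depends on how well informed the players are. We answer their question in full.

\subsection*{The Model}

The model is that of \cite{DEGST25}. The buyer observes a signal $b$ and the seller observes a signal $s$, independent and uniform on $[0,1]$. Their values are
\[
\vb(b,s)=B(b)+G(s),\qquad \vs(b,s)=S(s)+H(b),
\]
where the four functions are non-negative and non-decreasing. Such a tuple is an \emph{$(\alpha,\beta)$-information structure} if
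\[
\alpha=\frac{\E[S]}{\E[S]+\E[H]},\qquad \beta=\frac{\E[B]}{\E[B]+\E[G]}.
\]
A player with parameter $1$ is \emph{fully informed}, and a player with parameter $0$ is \emph{uninformed}.

Let $\OPT=\E[\max\{\vb,\vs\}]$. Let $\SB$, the second best, be the supremum of the welfare over all Bayesian incentive-compatible (BIC), interim individually rational (IR), budget-balanced mechanisms. We write $\rho(\alpha,\beta)$ for the supremum of $\OPT/\SB$ over all $(\alpha,\beta)$-information structures.

\subsection*{Main Result: The Whole Square}

For $\lambda\in(0,1)$ and $y,z\in[0,1]$, let
\[
m_\lambda(y)=\frac{y-\lambda y^{1/\lambda}}{1-\lambda},\qquad
J_\lambda(y,z)=\int_0^1\min\{1,yt^{-\lambda}\}\,\min\{1,z(1-t)^{-\lambda}\}\,dt .
\]
For $\beta\in(0,1]$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\beta)=\sup_{\lambda,y,z\in(0,1)}\;
\frac{1-m_\lambda(z)+J_\lambda(y,z)+\frac{1-\beta}{\beta}\,m_\lambda(y)}{1-m_\lambda(z)+\frac{yz}{1-\lambda}} .
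\end{equation}

\begin{theorem}\label{thm:main}
For every $(\alpha,\beta)\in[0,1]^2$,
\[
\rho(\alpha,\beta)=
\begin{cases}
1 & \alpha=0,\ \beta=0,\\
1+\frac1{1-\beta} & \alpha=0,\ 0<\beta<1,\\
\Gamma(\beta) & \alpha=1,\ 0<\beta\le 1,\\
\infty & \text{otherwise.}
\end{cases}
\]
Moreover, $1.073/\beta\le\Gamma(\beta)\le1.126/\beta$.
\end{theorem}

Table~\ref{tab} compares the theorem with what was known. All instances in our impossibilities consist of Lipschitz functions that vanish at $0$. Their decomposition into four functions, and hence their position in the square, is therefore unique.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Region & Previously known & This paper\\
\midrule
$0<\alpha,\beta<1$ & $\ge\frac1{2\beta}$, and $\ge\frac{0.15}{1-\alpha}$ in a region near $(1,1)$ & $\infty$\\[2pt]
$\alpha=0$, $0<\beta<1$ & $\le1+\frac1{1-\beta}$, and $\Omega\big((1-\beta)^{-1/2}\big)$ for $\beta\ge0.9$ & $1+\frac1{1-\beta}$\\[2pt]
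$\alpha=1$, $0<\beta<1$ & between $\frac2{3\beta}$ and $\frac{2c}\beta$ & $\Gamma(\beta)$\\[2pt]
$(0,0)$ & $\le2$ & $1$\\
$(1,1)$ & $\Gamma(1)=1.1258\ldots$ \cite{LQW26} & as before\\
rest of the boundary & $\infty$ & as before\\
\bottomrule
\end{tabular}
\caption{\small The ratio $\rho(\alpha,\beta)$. Earlier bounds are from \cite{DEGST25} unless marked. Here $c\ge\Gamma(1)$ is the ratio of any private values mechanism in which the seller has a dominant strategy.}\label{tab}
\end{table}

We begin with the fully informed seller (Section~\ref{sec:right}). We show that the seller's influence on the buyer's value never lowers the second best below that of the private values instance $(B,S)$. A reduction in this spirit appears in \cite{DEGST25} for mechanisms in which the seller has a dominant strategy. Ours applies to the second best itself and needs no separability. To analyze the private values instance we use the layer decomposition of Liu, Qin and Wang \cite{LQW26}. That method, the functions $m_\lambda$ and $J_\lambda$, and the case $\beta=1$ of \eqref{eq:Gamma} are theirs. We carry one more term through their argument, and show that the resulting bound is tight for every $\beta$.

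The other two impossibilities (Sections~\ref{sec:left} and~\ref{sec:interior}) share one construction. We give $B$ a heavy tail, so that little of it can be collected as payment, and we concentrate $H$ on the very highest buyer signals. Any trade includes these buyers, and compensating the seller for them costs more than the mechanism can raise. On the left edge this shows that the simple mechanism of \cite{DEGST25} has the optimal guarantee. In the interior, where \cite{DEGST25} expected most points to be inapproximable, it shows that all of them are: at each point there are instances with huge gains from trade in which no mechanism trades at all.

\subsection*{Further Results: Restricted Families}

Dobzinski et al.\ also asked for natural conditions under which the interior admits good approximations. Single crossing is such a condition (Section~\ref{sec:sc}).

\headline{Informal Theorem:}{Under single crossing, with constant terms counted as a player's own information, the worst-case ratio for $\alpha,\beta<1$ is exactly $\frac{\alpha}{1-\beta}$.}

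For polynomials of degree $k$, they proved a lower bound of $k$ and an upper bound of $O(k^2)$, whose proof uses that the coefficients are non-negative. The right order turns out to depend on this assumption (Section~\ref{sec:poly}).

\headline{Informal Theorem:}{For polynomials of degree $k$ with non-negative coefficients, the worst-case ratio is between $k+1$ and $k+2$. With coefficients of arbitrary sign it is $\Theta(k^2)$.}

\subsection*{Open Questions}

We do not know a closed form for the supremum \eqref{eq:Gamma}, even for $\beta=1$. We also leave open the exact ratio under single crossing when the seller is fully informed, and the additive gap of $1$ for polynomials. Finally, all our results assume independent signals, and it would be interesting to know what changes under correlation.

\section{Preliminaries}

The functions $B,G,S,H$ are bounded, since they are monotone on $[0,1]$. We assume $\E[\vb],\E[\vs]>0$. As in \cite{DEGST25}, a term with zero expectation is taken to be identically zero.

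A \emph{mechanism} consists of a probability of trade $x(b,s)$ and a payment $p(b,s)$ from the buyer to the seller. The buyer's utility is $x\vb-p$ and the seller's is $p-x\vs$. The mechanism is \emph{feasible} if for every signal of each player, in expectation over the other signal, reporting truthfully is optimal (BIC) and gives non-negative utility (interim IR). Its gains from trade are $\GFT=\E[x(\vb-\vs)]$, and its welfare is $\E[\vs]+\GFT$. We write $X(b)=\E_s[x(b,s)]$ and $Y(s)=\E_b[x(b,s)]$.

A \emph{brokered mechanism} is a BIC and interim IR mechanism in which the buyer's payment and the seller's receipt are separate bounded non-negative functions. Its \emph{profit} $\pi$ is their expected difference. Any mixture of brokered mechanisms is again a brokered mechanism. We use two standard facts; see \cite{BCWZ17} for the first and \cite{MS83,Gre91,FKM03} for the second.

\begin{lemma}\label{lem:broker}
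If a brokered mechanism has $\pi>0$, then some feasible mechanism has the same allocation.
\end{lemma}
\begin{proof}
Let $P(b)$ be the buyer's interim payment and $Q(s)$ the seller's interim receipt, so that $\E[P]=\E[Q]+\pi>0$. Set $p(b,s)=P(b)(Q(s)+\pi)/\E[P]$. Then $\E_s[p]=P(b)$ and $\E_b[p]=Q(s)+\pi$. The buyer's interim utilities are unchanged, and the seller's all increase by $\pi$.
\end{proof}

\begin{lemma}[Budget Inequality]\label{lem:budget}
Suppose that $B$ and $S$ are Lipschitz, and let
\[
\Db(b)=B(b)-(1-b)B'(b)-H(b),\qquad \Ds(s)=G(s)-S(s)-sS'(s).
\]
Every feasible mechanism satisfies $\E[x\cdot(\Db+\Ds)]\ge0$. If $B$ is strictly increasing, then $X$ is non-decreasing.
\end{lemma}
\begin{proof}
Let $U_{\mathrm b}$ and $U_{\mathrm s}$ be the interim utilities. BIC gives
\[
U_{\mathrm b}(b)-U_{\mathrm b}(b')\ge X(b')\,(B(b)-B(b'))\qquad\text{for all } b,b'.
\]
Exchanging $b$ and $b'$ yields the monotonicity claim, and shows that $U_{\mathrm b}$ is Lipschitz. The function $U_{\mathrm b}-X(b')B$ is minimized at $b'$, so $U_{\mathrm b}'=XB'$ almost everywhere. Since $U_{\mathrm b}(0)\ge0$, we get $\E[U_{\mathrm b}]\ge\E[(1-b)XB']$. In the same way $U_{\mathrm s}'=-YS'$, and $U_{\mathrm s}(1)\ge0$ gives $\E[U_{\mathrm s}]\ge\E[sYS']$. Substitute both bounds into $\GFT=\E[U_{\mathrm b}]+\E[U_{\mathrm s}]$.
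\end{proof}

The last step needs only $\GFT\ge\E[U_{\mathrm b}]+\E[U_{\mathrm s}]$. Our impossibilities therefore hold even for mechanisms that merely avoid a deficit in expectation.

\section{The Right Edge: A Fully Informed Seller}\label{sec:right}

In this section $\vs=S(s)$ and $\beta>0$. We write $\kappa=\frac{1-\beta}\beta$. For $\lambda\in(0,1)$ and $y\in[0,1]$, let
\[
f_y(q)=\min\{1,(y/q)^{1/\lambda}\},\qquad q\in(0,1].
\]
The set where $f_y>t$ has measure $\min\{1,yt^{-\lambda}\}$ for $t\in(0,1)$. Consequently,
\begin{equation}\label{eq:mJ}
\int_0^1 f_y=m_\lambda(y),\qquad \int_0^1\!\!\int_0^1\big(f_y(q)-(1-f_z(r))\big)^+dq\,dr=J_\lambda(y,z).
\end{equation}
We also have $f_y(q)+\lambda qf_y'(q)=\one[q<y]$ for $q\ne y$.

We first verify the numerical bounds in Theorem~\ref{thm:main}. By \eqref{eq:mJ}, the quantity $1-m_\lambda(z)+J_\lambda(y,z)$ is the expectation of $\max\{f_y(q),1-f_z(r)\}$, so it is at least $m_\lambda(y)$. Thus $\beta$ times the numerator in \eqref{eq:Gamma} lies between $m_\lambda(y)$ and $1-m_\lambda(z)+J_\lambda(y,z)$.

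The upper end gives $\beta\Gamma(\beta)\le\Gamma(1)$. Liu, Qin and Wang \cite[Theorem 1.1]{LQW26} prove, with computer assistance, that $0.8882516903<1/\Gamma(1)<0.8882516904$. Hence $\Gamma(1)<1.126$. For the lower end take $\lambda=\frac14$, $y=\frac{37}{64}$ and $z=\frac34$. The denominator is $\frac{175}{256}$ and $m_\lambda(y)>0.7335$, so $\beta\Gamma(\beta)>1.073$.

\subsection{An Optimal Guarantee for the $(1,\beta)$ Edge}

\begin{theorem}\label{thm:right-upper}
Let $\vs=S(s)$, and let $\vb$ be any bounded measurable function with $\vb(b,s)\ge B(b)$, where $B,S$ are non-negative and non-decreasing and $\E[B]=\beta\,\E[\vb]$. Then $\OPT\le\Gamma(\beta)\cdot\SB$.
\end{theorem}

Fix $\delta>0$. Round $B$ down and $S$ up to multiples of $\delta$, obtaining $B_\delta$ and $S_\delta$. Let $v(q)$ and $c(r)$ be the left-continuous step functions on $(0,1]$ that equal $B_\delta(1-q)$ and $S_\delta(r)$ almost everywhere. A \emph{breakpoint} is $0$ or the right end of a maximal step. At positive breakpoints, $\Pr[B_\delta\ge v(q)]=q$ and $\Pr[S_\delta\le c(r)]=r$.

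We now apply Myerson's ironing \cite{Mye81}. For $\lambda\in(0,1)$, let
\[
\Phi(q)=(1-\lambda)\int_0^q v+\lambda q\,v(q),\qquad \Psi(r)=(1-\lambda)\int_0^r c+\lambda r\,c(r),
\]
with $\Phi(0)=\Psi(0)=0$. Both functions are affine on each step. Just after a breakpoint, $\Phi$ can only jump down and $\Psi$ can only jump up. Hence the least concave majorant of $\Phi$ and the greatest convex minorant of $\Psi$ are piecewise linear. Their vertices are at breakpoints, where they agree with $\Phi$ and $\Psi$.

Let $\varphi$ be the positive part of the slope of this majorant, and let $\psi\ge0$ be the slope of this minorant. Define
\[
L_\lambda=\int_0^1\!\!\int_0^1(\varphi(q)-\psi(r))^+\,dq\,dr,\qquad \gamma=\inf_{0<\lambda<1}\frac{L_\lambda}{1-\lambda}.
\]
The theorem follows from two lemmas.

\begin{lemma}\label{lem:reduction}
$\SB\ge\E[S]+\gamma$.
\end{lemma}

\begin{lemma}\label{lem:layers}
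$\E[\max\{B_\delta,S_\delta\}]+\kappa\,\E[B_\delta]\le\Gamma(\beta)\,(\E[S_\delta]+\gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:right-upper}]
Since $\vb\ge B$ and $\E[\vb-B]=\kappa\E[B]$, we have
\begin{align*}
\OPT&\le\E[\max\{B,S\}]+\kappa\E[B]\\
&\le\Gamma(\beta)(\E[S_\delta]+\gamma)+(1+\kappa)\delta &&\text{Lemma~\ref{lem:layers}}\\
&\le\Gamma(\beta)(\SB+\delta)+(1+\kappa)\delta. &&\text{Lemma~\ref{lem:reduction}}
\end{align*}
Now let $\delta\to0$.
\end{proof}

Lemma~\ref{lem:layers} adapts the argument of \cite{LQW26}, and we prove it in Appendix~\ref{app}. The main step toward Lemma~\ref{lem:reduction} is a menu that sells the buyer the right to make offers to the seller. Its fees are tuned to $B_\delta$. The true values may lead the buyer to make a higher offer than intended, and we show that this can only help.

\begin{lemma}\label{lem:menu}
For every $\lambda\in(0,1)$ there is a brokered mechanism with $(1-\lambda)\GFT+\lambda\pi\ge L_\lambda$.
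\end{lemma}
\begin{proof}
Let $I_j=(r_{j-1},r_j]$, with $r_0=0$, be the maximal intervals on which $\psi$ is constant, and let $\psi_1<\psi_2<\cdots$ be its values. Then $\Psi(r_\ell)=\sum_{j\le\ell}|I_j|\psi_j$. Choose a breakpoint $q_j$ that maximizes $\Phi(q)-\psi_jq$ over $[0,1]$. The maximum equals $\int_0^1(\varphi-\psi_j)^+$, so
\begin{equation}\label{eq:L}
L_\lambda=\sum_j|I_j|\,\big(\Phi(q_j)-\psi_jq_j\big).
\end{equation}
Since $\psi_j$ increases with $j$, the maximizers $q_j$ are non-increasing. Let $q_1,\dots,q_d$ be the positive ones, and put $p_j=v(q_j)$ for $j\le d$. Then $p_1\le\dots\le p_d$. Furthermore, $p_j\ge\psi_j$. Indeed, $\Phi(q)-\psi_jq$ has slope $p_j-\psi_j$ on the step that ends at $q_j$, and it is maximized at $q_j$.

The buyer chooses an option $\ell\in\{0,1,\dots,d\}$, where option $0$ means no trade and no payment. Under option $\ell\ge1$, the buyer pays the broker $\sum_{j\le\ell}|I_j|p_j$. The broker offers the seller the price $c(r_\ell)$, and hands the item to the buyer if the seller accepts.

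It is a dominant strategy for the seller to accept exactly when $S(s)\le c(r_\ell)$. The offer is a multiple of $\delta$, so up to an endpoint this is the event $s\le r_\ell$. Let $w_j(b)\ge B_\delta(b)$ be the average of $\vb(b,\cdot)$ over $I_j$. The buyer's utility from option $\ell$ is
\[
u_\ell(b)=\sum_{j\le\ell}|I_j|\,(w_j(b)-p_j).
\]
We assign the buyer the largest maximizer $\ell=\ell(b)$. This defines a brokered mechanism.

Fix $b$, and let $\ell_0$ be the number of indices $j\le d$ with $p_j\le B_\delta(b)$. We have $u_0\le\dots\le u_{\ell_0}$, and so $\ell\ge\ell_0$. Using $S\le S_\delta$, the contribution of $b$ to $(1-\lambda)\GFT+\lambda\pi$ is at least
\[
\sum_{j\le\ell}|I_j|\big((1-\lambda)w_j+\lambda p_j\big)-\Psi(r_\ell)=\sum_{j\le\ell}|I_j|\big((1-\lambda)w_j+\lambda p_j-\psi_j\big).
\]
The terms with $j>\ell_0$ add up to
\[
(1-\lambda)(u_\ell-u_{\ell_0})+\sum_{\ell_0<j\le\ell}|I_j|(p_j-\psi_j)\ge0 .
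\]
The remaining terms add up to at least
\[
\sum_{j\le d}|I_j|\,\big((1-\lambda)B_\delta(b)+\lambda p_j-\psi_j\big)\,\one[B_\delta(b)\ge p_j].
\]
The expectation of this sum over $b$ is $\sum_{j\le d}|I_j|(\Phi(q_j)-\psi_jq_j)$, which equals $L_\lambda$ by \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
If $\gamma=0$, never trading suffices. Otherwise fix $\gamma'<\gamma$. By Lemma~\ref{lem:broker}, it is enough to find a brokered mechanism with $\GFT>\gamma'$ and $\pi>0$. Suppose there is none. The pairs $(\GFT,\pi)$ of brokered mechanisms form a convex set, which we can then separate from the open quadrant $(\gamma',\infty)\times(0,\infty)$. This gives $\mu\in[0,1]$ such that every brokered mechanism satisfies
\[
(1-\mu)\GFT+\mu\pi\le(1-\mu)\gamma' .
\]
Each value of $\mu$ leads to a contradiction.
\begin{enumerate}
\item If $0<\mu<1$, Lemma~\ref{lem:menu} gives a mechanism for which the left side is at least $L_\mu\ge(1-\mu)\gamma$.
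\item If $\mu=0$, apply Lemma~\ref{lem:menu} with a small $\lambda$. The buyer's IR gives $\pi\le\E[\vb]$, so $\GFT\ge\gamma-\frac\lambda{1-\lambda}\E[\vb]>\gamma'$.
\item If $\mu=1$, it suffices to make a positive profit. Since $\varphi\le\max v$, $\psi\ge\min c$ and $\gamma>0$, we have $\max v>\min c$. Let $r=\Pr[S_\delta=\min c]>0$. Offer the buyer a single option, in which they pay $r\max v$ and the seller is offered $\min c$. Every buyer with $B_\delta(b)\ge\max v$ takes it, and each buyer who takes it yields the profit $r(\max v-\min c)>0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A Matching Impossibility}

We start from the power-law instances of \cite{LQW26}. We then place the term $G$ on a few top seller signals, where it raises the optimum but is exactly cancelled in the mechanism's objective.

\begin{theorem}\label{thm:right-lower}
For every $\beta\in(0,1]$, $\rho(1,\beta)\ge\Gamma(\beta)$.
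\end{theorem}
\begin{proof}
Fix $\lambda,y,z\in(0,1)$ and a large integer $n$. Let $B_0(b)=f_y(1-b)$ and $S_0(s)=1-f_z(s)$, where $f_y(0)=f_z(0)=1$. Define $H=0$ and
\[
B(b)=\min\{1,nb\}B_0(b),\qquad G(s)=\kappa\E[B]\,(n+1)s^n,\qquad S(s)=S_0(s)+\frac{G(s)}{1+\lambda n}.
\]
Since $\E[G]=\kappa\E[B]$, this is a $(1,\beta)$-information structure. Almost everywhere,
\[
B-\lambda(1-b)B'\le\one[1-b<y],\qquad S+\lambda sS'-G=\one[s>z].
\]
The first bound is an equality for $B_0$, and it is preserved under multiplication by a non-decreasing factor in $[0,1]$. By Lemma~\ref{lem:budget}, every feasible mechanism satisfies
\[
(1-\lambda)\GFT\le(1-\lambda)\GFT+\lambda\,\E[x(\Db+\Ds)]\le\E\big[x\,(\one[1-b<y]-\one[s>z])\big]\le yz .
\]
Hence $\SB\le1-m_\lambda(z)+\frac{yz}{1-\lambda}+o(1)$ as $n\to\infty$.

On the other hand, $0\le B,S_0\le1$ implies
\[
\max\{B+G,S\}\ge\max\{B,S_0\}+G-\min\{G,1\}.
\]
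Since $G(s)\to0$ for every $s<1$, we have $\E[\min\{G,1\}]\to0$. By \eqref{eq:mJ},
\[
\OPT\ge1-m_\lambda(z)+J_\lambda(y,z)+\kappa m_\lambda(y)-o(1).
\]
Let $n\to\infty$ and take the supremum over $\lambda,y,z$.
\end{proof}

\section{The Left Edge: An Uninformed Seller}\label{sec:left}

In this section $S=0$.

\begin{theorem}\label{thm:left}
$\rho(0,0)=1$, and $\rho(0,\beta)=1+\frac1{1-\beta}$ for every $\beta\in(0,1)$.
\end{theorem}

\subsection{Mechanisms}

At $(0,0)$ the values are $\vb=G(s)$ and $\vs=H(b)$. Trade exactly when $G(s)>H(b)$. Charge a buyer who reports $b$ the amount $\E_s[x(b,s)G(s)]$, and pay a seller who reports $s$ the amount $\E_b[x(b,s)H(b)]$. Every report gives utility zero, so this is a brokered mechanism. Its profit equals the optimal gains from trade. If these are zero, never trading is optimal, and otherwise Lemma~\ref{lem:broker} applies. Thus $\rho(0,0)=1$.

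For $0<\beta<1$, the upper bound is due to \cite{DEGST25}, and we recall its proof. Scale so that $\E[\vb]=1$, and let $w=\E[\vs]$. Then $\OPT\le1+w$. If $w\le1-\beta$, always trading at the price $\E[G]=1-\beta$ is feasible, and has ratio at most $2$. Otherwise never trading has ratio at most $1+\frac1w<1+\frac1{1-\beta}$.

\subsection{A Matching Impossibility}

For $\eta>0$, define
\[
P_\eta(b)=\frac b{1+\eta-b},\qquad K_\eta(b)=\frac{\eta b}{(1+\eta-b)^2}.
\]
Both functions are strictly increasing and Lipschitz on $[0,1]$, and vanish at $0$. Differentiation gives
\begin{equation}\label{eq:gadget}
P_\eta-(1-b)P_\eta'=K_\eta-\frac{1-b}{1+\eta-b}\le K_\eta .
\end{equation}
As $\eta\to0$,
\begin{equation}\label{eq:means}
\E[P_\eta]=(1+\eta)\ln(1+\tfrac1\eta)-1\to\infty,\qquad \E[K_\eta]=1-\eta\ln(1+\tfrac1\eta)\to1 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:left}]
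Fix $w>1-\beta$, and choose $n$ so large that $g=(1-\beta)/(1-\frac1{2n})$ is less than $w$. Let
\[
G(s)=g\min\{1,ns\},\qquad B=aP_\eta,\qquad H=hK_\eta,\qquad\text{where}\quad a=\frac\beta{\E[P_\eta]},\quad h=\frac w{\E[K_\eta]} .
\]
This is a $(0,\beta)$-information structure with $\E[\vb]=1$ and $\E[\vs]=w$. By \eqref{eq:means}, $a\to0$ and $h\to w$ as $\eta\to0$. We take $\eta$ small enough that $h>a$ and $(h-a)\E[K_\eta]>g$.

Consider a feasible mechanism. By Lemma~\ref{lem:budget}, $X$ is non-decreasing. So is $K_\eta$, and therefore $\E[XK_\eta]\ge\E[X]\E[K_\eta]$. The budget inequality, together with \eqref{eq:gadget} and $\Ds=G\le g$, gives
\[
0\le\E\big[X\,(g-(h-a)K_\eta)\big]\le\E[X]\,\big(g-(h-a)\E[K_\eta]\big).
\]
The last factor is negative, so $\E[X]=0$. Hence $\SB=w$.

It remains to compute $\OPT=1+w-\E[\min\{\vb,\vs\}]$. We have $\min\{\vb,\vs\}\le\min\{g,H\}+\min\{B,H\}$. The first term has expectation $o(1)$, because $H(b)\to0$ for every $b<1$. We bound the second term by $B$ when $1-b\le\eta/a$, and by $H$ otherwise:
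\[
\E[\min\{B,H\}]\le\int_0^{\eta/a}\frac{a\,du}{u+\eta}+\int_{\eta/a}^\infty\frac{h\eta\,du}{(u+\eta)^2}=a\ln(1+\tfrac1a)+\frac{ha}{1+a}\to0 .
\]
Thus $\OPT/\SB\to1+\frac1w$. Now let $w$ decrease to $1-\beta$.
\end{proof}

\section{The Rest of the Square}\label{sec:interior}

\subsection{An Impossibility at Every Remaining Point}

One family of instances covers the interior. It also recovers the impossibilities of \cite{DEGST25} for the top and bottom edges.

\begin{theorem}\label{thm:interior}
Suppose that $0<\alpha<1$ and $0\le\beta\le1$, or that $(\alpha,\beta)\in\{(0,1),(1,0)\}$. For every $w>0$ there is an $(\alpha,\beta)$-information structure with $\E[\vb]=1$ and $\E[\vs]=w$ in which every feasible mechanism trades with probability zero. In particular, $\rho(\alpha,\beta)=\infty$.
\end{theorem}
\begin{proof}
Let $a=\beta/\E[P_\eta]$ and $h=(1-\alpha)w/\E[K_\eta]$, and define
\[
B=aP_\eta,\qquad H=hK_\eta,\qquad G(s)=(1-\beta)(n+1)s^n,\qquad S(s)=\alpha w(n+1)s^n .
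\]
By \eqref{eq:gadget}, $\Db\le(a-h)K_\eta$. If $\alpha<1$, then \eqref{eq:means} gives $h>a$ for small $\eta$, so $\Db<0$ on $(0,1]$. If $\alpha=1$, then $\beta=0$ and $\Db=0$. On the seller's side,
\[
\Ds=(n+1)s^n\big(1-\beta-(n+1)\alpha w\big).
\]
If $\alpha>0$, this is negative on $(0,1]$ for large $n$. If $\alpha=0$, then $\beta=1$ and $\Ds=0$.

In every case $\Db+\Ds<0$ almost everywhere, and Lemma~\ref{lem:budget} forces $x=0$ almost everywhere. Hence $\SB=w$, while $\OPT\ge1$.
\end{proof}

Theorems~\ref{thm:right-upper}--\ref{thm:interior} together prove Theorem~\ref{thm:main}.

For non-decreasing valuations that are not separable, \cite{DEGST25} propose the coordinates $\alpha=\E[\vs(0,s)]/\E[\vs]$ and $\beta=\E[\vb(b,0)]/\E[\vb]$. As before, we read $\alpha=1$ as saying that $\vs$ does not depend on $b$. They remark that their positive results carry over to this setting. The next corollary shows that the left edge is an exception.

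\begin{corollary}
Without separability, the worst-case ratio is $\Gamma(\beta)$ if $\alpha=1$ and $\beta>0$, and is infinite at all other points.
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:right-upper} with $B(b)=\vb(b,0)$. The instances of Theorems~\ref{thm:right-lower} and~\ref{thm:interior} have $G(0)=H(0)=0$, so their coordinates are the same under both definitions. This leaves $\alpha=0$. Take the instance of Theorem~\ref{thm:interior} at $(\frac12,\beta)$ and reset $\vs(0,s)$ to $0$ for all $s$. The valuation remains non-decreasing, and now $\alpha=0$. The event $b=0$ has probability zero, so no constraint and no expectation changes.
\end{proof}

\subsection{Single Crossing}\label{sec:sc}

An information structure is \emph{single crossing} if $B-H$ and $S-G$ are non-decreasing. It is \emph{normalized} if $G(0)=H(0)=0$. Every structure can be normalized, without changing the values, by moving constants into $B$ and $S$.

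\begin{theorem}\label{thm:sc}
Let $\beta<1$. Every normalized single-crossing $(\alpha,\beta)$-information structure has $\alpha+\beta\ge1$, and never trading achieves a ratio of at most $\frac\alpha{1-\beta}$ in it. If $\alpha<1$ and $\alpha+\beta\ge1$, no feasible mechanism guarantees a smaller ratio on this class.
\end{theorem}
\begin{proof}
Scale so that $\E[\vb]=1$, and let $w=\E[\vs]$. The assumptions give $H\le B$ and $G\le S$. Taking expectations, $(1-\alpha)w\le\beta$ and $1-\beta\le\alpha w$. Multiplying these inequalities gives $\alpha+\beta\ge1$. Both values are at most $B+S$, so
\[
\frac{\OPT}{w}\le\frac{\beta+\alpha w}{w}\le\frac{\alpha\beta}{1-\beta}+\alpha=\frac\alpha{1-\beta}.
\]

For the lower bound, let $w=\frac{1-\beta}\alpha$ and $\theta=\frac{(1-\alpha)w}\beta\in(0,1]$. Set $G(s)=S(s)=2(1-\beta)s$, $B=aP_\eta$ with $a=\beta/\E[P_\eta]$, and $H=\theta B$. This is a normalized single-crossing $(\alpha,\beta)$-information structure with $\Ds\le0$. By Lemma~\ref{lem:budget} and \eqref{eq:gadget}, every feasible mechanism has $\theta\,\E[XB]\le a\,\E[K_\eta]\le a$. Hence $\GFT=(1-\theta)\E[XB]\le a/\theta$, which tends to $0$ with $\eta$. Thus $\SB\to w$, while $\OPT\ge1$.
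\end{proof}

For a fully informed seller under single crossing, Theorems~\ref{thm:main} and~\ref{thm:sc} give a ratio of at most $\min\{\frac1{1-\beta},\frac{1.126}\beta\}\le2.126$. The previous bound was $5.5$ \cite{DEGST25}.

\section{Polynomial Valuations}\label{sec:poly}

We now let $B,G,S,H$ be polynomials of degree at most $k\ge1$ that are non-negative and non-decreasing on $[0,1]$.

\begin{theorem}\label{thm:poly}
If all coefficients are non-negative, the supremum of $\OPT/\SB$ is between $k+1$ and $k+2$. For arbitrary coefficients it is $\Theta(k^2)$. Both upper bounds are achieved by a posted price.
\end{theorem}

\subsection{A Posted Price}

Suppose that $\vs\le\Lambda\,\E[\vs]$ everywhere, and post the price $p=\Lambda\,\E[\vs]$. The seller always accepts, so the buyer accepts exactly when $\E_s[\vb(b,s)]\ge p$. Let $\mathrm{ALG}$ be the resulting welfare. Conditioned on $b$, the player who ends up with the item has the larger expected value whenever trade occurs, so $\mathrm{ALG}\ge\E[\vs]$. In all cases, the player who ends up without the item has conditional expected value at most $p$. Therefore
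\[
\OPT\le\E[\vb]+\E[\vs]\le\mathrm{ALG}+p\le(\Lambda+1)\,\mathrm{ALG}.
\]

With non-negative coefficients we may take $\Lambda=k+1$, since $t^i\le(k+1)\int_0^1u^i\,du$ for $i\le k$ and $t\in[0,1]$. In general we use Markov's inequality for polynomials: if $F$ has degree $n$, then $\max_{[0,1]}|F'|\le2n^2\max_{[0,1]}|F|$ \cite{BE95}. Applying it to $F(t)=\int_0^tS-\frac12\E[S]$ gives $S\le(k+1)^2\E[S]$, and likewise for $H$. So we may take $\Lambda=(k+1)^2$.

\subsection{Impossibilities}

Let $G$ be a nonzero non-decreasing polynomial with $G(0)=0$. Set $B=H=0$ and $S(s)=(1+\varepsilon)\int_0^1G(st)\,dt$. Then $S$ is a non-decreasing polynomial of the same degree, and its coefficients have the same signs as those of $G$. Since $(sS)'=(1+\varepsilon)G$, we have $\Ds=-\varepsilon G<0$ on $(0,1]$. By Lemma~\ref{lem:budget} there is no trade. Letting $\varepsilon\to0$, the worst-case ratio is at least
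\begin{equation}\label{eq:polyratio}
\int_0^1G(t)\,dt\ \Big/\int_0^1G(t)\ln\tfrac1t\,dt .
\end{equation}
For $G(t)=t^k$ this equals $k+1$.

With arbitrary coefficients we can concentrate $G$ much closer to $1$, using a power of the Fej\'er kernel. Let $N=\lfloor(k+3)/4\rfloor$, and define $g$ by $g(\sin^2\theta)=(\sin N\theta/\sin\theta)^8$. This is a non-negative polynomial of degree $4(N-1)$. Hence $G(s)=\int_0^sg(1-t)\,dt$ is non-decreasing and has degree at most $k$.

We have $g(u)\le\min\{N^8,u^{-4}\}$ on $(0,1]$. If $u=\sin^2\theta\le N^{-2}$ with $\theta\in[0,\frac\pi2]$, then $N\theta\le\frac\pi2$, and so $g(u)\ge(2N/\pi)^8$. Using $\int_t^1\ln\frac1\tau\,d\tau=1-t+t\ln t\le(1-t)^2$, we obtain
\[
\int_0^1G=\int_0^1u\,g(u)\,du\ge\tfrac12\big(\tfrac2\pi\big)^8N^4,\qquad
\int_0^1G(t)\ln\tfrac1t\,dt\le\int_0^1u^2g(u)\,du\le\tfrac43N^2 .
\]
Thus \eqref{eq:polyratio} is $\Omega(k^2)$, which completes the proof of Theorem~\ref{thm:poly}.

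\appendix
\section{Proof of Lemma~\ref{lem:layers}}\label{app}

For $\kappa=0$, this is the reconstruction and layer argument of \cite[Section 3]{LQW26}. We give it in full, including the additional term $\kappa\E[B_\delta]$.

Fix $\lambda\in(0,1)$, and write $\Gamma=\Gamma(\beta)\ge1$. It suffices to prove
\begin{equation}\label{eq:goal}
\iint(v(q)-c(r))^+\,dq\,dr+\kappa\int v\ \le\ (\Gamma-1)\int c+\frac{\Gamma L_\lambda}{1-\lambda},
\end{equation}
since adding $\int c=\E[S_\delta]$ to both sides and taking the infimum over $\lambda$ gives the lemma.

\paragraph{Layers.} For $t\ge0$, let $y(t)$ be the measure of $\{q:\varphi(q)>t\}$ and let $z(t)$ be the measure of $\{r:\psi(r)\le t\}$. These are step functions, with $y(t)=0$ and $z(t)=1$ for large $t$. Writing $(\varphi-\psi)^+=\int_0^\infty\one[\psi\le t<\varphi]\,dt$ gives
\[
L_\lambda=\int_0^\infty y(t)z(t)\,dt.
\]
Define
\[
\hat v(q)=\int_0^\infty f_{y(t)}(q)\,dt,\qquad \hat c(r)=\int_0^\infty\big(1-f_{z(t)}(r)\big)\,dt .
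\]

\paragraph{Comparison.} For a bounded function $f$, let $(Tf)(q)=(1-\lambda)\int_0^qf+\lambda qf(q)$. Then $Tv=\Phi$, $Tc=\Psi$, $(T1)(q)=q$ and $(Tf_y)(q)=\min\{q,y\}$. Since $\varphi$ is non-increasing and $\psi$ is non-decreasing,
\begin{align*}
(T\hat v)(q)&=\int_0^\infty\min\{q,y(t)\}\,dt=\int_0^q\varphi\ \ge\ \Phi(q),\\
(T\hat c)(r)&=\int_0^\infty(r-z(t))^+\,dt=\int_0^r\psi\ \le\ \Psi(r).
\end{align*}
If $Tf\ge0$, then $\int_0^qf\ge0$ for all $q$. This is because $q^{1/\lambda-1}\int_0^qf$ is locally absolutely continuous on $(0,1]$, tends to $0$ at $0$, and has derivative $\frac1\lambda q^{1/\lambda-2}(Tf)(q)$ almost everywhere. Applying this to $\hat v-v$ and to $c-\hat c$ yields
\begin{equation}\label{eq:order}
\int_0^qv\le\int_0^q\hat v,\qquad \int_0^r\hat c\le\int_0^rc\qquad\text{for all }q,r\in[0,1].
\end{equation}
Since $v$ is non-increasing, for every constant $\xi$ we have
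\[
\int(v-\xi)^+=\max_q\int_0^q(v-\xi)\le\max_q\int_0^q(\hat v-\xi)\le\int(\hat v-\xi)^+.
\]
Since $c$ is non-decreasing, the same argument gives $\int(\xi-c)^+\le\int(\xi-\hat c)^+$. Replacing first $v$ and then $c$, we get $\iint(v-c)^+\le\iint(\hat v-\hat c)^+$. Together with \eqref{eq:order} at $q=r=1$, this shows that it suffices to prove \eqref{eq:goal} with $\hat v,\hat c$ in place of $v,c$.

\paragraph{Summing the layers.} The positive part of an integral is at most the integral of the positive part. By \eqref{eq:mJ},
\[
\iint(\hat v-\hat c)^+\le\int_0^\infty J_\lambda(y(t),z(t))\,dt,\qquad
\int\hat v=\int_0^\infty m_\lambda(y(t))\,dt,\qquad
\int\hat c=\int_0^\infty\big(1-m_\lambda(z(t))\big)\,dt .
\]
By the definition \eqref{eq:Gamma} of $\Gamma$ and by continuity, all $y,z\in[0,1]$ satisfy
\[
J_\lambda(y,z)+\kappa\,m_\lambda(y)\le(\Gamma-1)\big(1-m_\lambda(z)\big)+\frac{\Gamma yz}{1-\lambda}.
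\]
Substituting $y(t)$ and $z(t)$ and integrating over $t$ completes the proof.\qed

\end{document}
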